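\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\epsilon}
\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}

\title{Nearly Regular Subgraphs with Robustly Small Diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix $\al,\ep\in(0,1)$ and let $G$ be an $n$-vertex graph of average degree $d\ge n^\al$. We prove that $G$ has a subgraph in which all degrees are $(1+o(1))r$ for some $r\ge d^{1-\ep}$, and whose diameter is $O(\frac{1}{\ep\al})$ even after any $d^{1-\ep}$ of its vertices are deleted. The dependence on $\al$ is best possible, and removes the factor of $\log(1/\al)$ that is lost by passing to an expander. As a consequence, we obtain a version of Mader's theorem on highly connected subgraphs in which all of the connecting paths are short.
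\end{abstract}

\section{Introduction}

Many arguments in extremal graph theory begin by replacing a dense graph with a better behaved subgraph. Classical results allow this subgraph to be almost regular, or highly connected, or of small diameter. In this paper we obtain all three properties at once, with a diameter of optimal order, at a small cost in the degree.

Throughout, logarithms are natural, and the length of a walk is its number of edges.

\subsection{Three Ways of Passing to a Subgraph}

Erd\H{o}s and Simonovits~\cite{ES} showed that a graph with $n^{1+\al}$ edges has a subgraph of the same relative density whose degrees agree up to a constant factor. At the cost of a logarithm one can make the degrees equal, by the following result of Chakraborti, Janzer, Methuku, and Montgomery.

\begin{thm}[\cite{CJMM}]\label{thm:CJMM}
There is a constant $C$ such that for all positive integers $r\le n/2$, every $n$-vertex graph of average degree at least $Cr\log(n/r)$ has an $r$-regular subgraph.
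\end{thm}

For connectivity, Mader~\cite{Mader} proved that average degree at least $4k$ forces a $k$-connected subgraph. Neither of these results says anything about distances.

For distances, a breadth-first search argument of Kostochka and Pyber~\cite{KP} finds a dense subgraph of radius $O(1/\al)$ in any graph with $n^{1+\al}$ edges. This subgraph need not be close to regular, and the short paths that the argument provides all pass through a single vertex. It is thus natural to ask the following.

\begin{quest}\label{quest:main}
Does every large $n$-vertex graph with $n^{1+\al}$ edges have an almost regular subgraph of polynomial degree and diameter $O(1/\al)$? Can the diameter stay this small after polynomially many vertices are deleted?
\end{quest}

\subsection{Expanders and the Logarithmic Loss}

The usual way of finding robust short paths is to pass to an expander; see \cite{Mont} for a survey. For graphs of polynomial degree, Tomon~\cite{Tomon} did this by taking a subgraph $H$ which maximizes $e(H)/v(H)^{1+\al}$. If $H$ has $m$ vertices, then roughly speaking a set of size $m^{1-x}$ has at least $m^{1-x+\Omega(\al x)}$ neighbors. The expansion weakens as $x$ decreases, and so it takes $O(\frac1\al\log\frac1\al)$ steps before the sets are large enough to be joined. This is the length of the paths in the subdivisions of \cite{Tomon}, and the same logarithm appears in recent work of Fang~\cite{Fang} on tight cycles.

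If we only want short paths between the vertices of some set $S$, and allow these paths to leave $S$, then dependent random choice can be used in place of expansion. The difficulty in Question~\ref{quest:main} is that the vertices on the connecting paths belong to the subgraph, so they must be robustly connected as well. For very dense graphs, a self-contained conclusion of this kind was obtained by Fox and Sudakov~\cite{FS08}. They showed that for $\beta<1/5$, every large graph with $n^{2-\beta}$ edges has a subgraph with $\Omega(n^{2-2\beta})$ edges in which any two edges lie on a cycle of length at most $8$.

\subsection{Our Results}

Our main result gives a positive answer to Question~\ref{quest:main}. It applies as soon as the average degree is polylogarithmic.

\begin{thm}\label{thm:main}
Let $n$ be sufficiently large, let $\lam\ge(\log n)^2$, and set $\ell=8\lceil \log n/\log\lam\rceil$. If $G$ is an $n$-vertex graph of average degree $d\ge\lam^{100}$, then there exist a non-empty subgraph $H\subseteq G$ and a number $r\ge d/\lam^{24}$ with the following properties.
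\begin{itemize}
\item[(a)] Every vertex of $H$ has degree between $(1-1/\lam)r$ and $(1+1/\lam)r$.
\item[(b)] For every $X\subseteq V(H)$ with $|X|\le d/\lam^{100}$, any two vertices of $H-X$ are joined in $H-X$ by a path of length between $2$ and $\ell$.
\end{itemize}
\end{thm}

For graphs of polynomial degree this reads as follows.

\begin{cor}\label{cor:poly}
Fix $\al,\ep\in(0,1)$ and let $n$ be sufficiently large. Every $n$-vertex graph of average degree $d\ge n^\al$ has a subgraph $H$ in which all degrees are $(1+o(1))r$ for some $r\ge d^{1-\ep}$, and such that $H-X$ has diameter at most $\frac{808}{\ep\al}$ whenever $|X|\le d^{1-\ep}$.
\end{cor}

The order $1/\al$ cannot be improved. Indeed, for each integer $g\ge3$ and large $n$, the deletion method gives an $n$-vertex graph with at least $n^{1+1/g}$ edges and no cycle of length at most $g$. Any subgraph of this graph which contains a cycle has diameter at least $g/2$. We have not tried to optimize the absolute constants.

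Property (b) allows us to choose many short paths one after another.

\begin{cor}\label{cor:link}
Let $H$ be as in Theorem~\ref{thm:main} and let $k\le \frac{d}{(\ell+1)\lam^{100}}$. Suppose $u_1,v_1,\dots,u_k,v_k$ are vertices of $H$, not necessarily distinct, with $u_i\ne v_i$ for all $i$. Then $H$ contains $u_i$--$v_i$ paths of length between $2$ and $\ell$ whose interiors are pairwise disjoint and avoid all of these vertices.
\end{cor}

Taking all of the pairs to be equal, we see that average degree $d\ge n^\al$ forces a subgraph in which any two vertices are joined by $d^{1-\ep}$ internally disjoint paths of length $O(\frac1{\ep\al})$. This is a version of Mader's theorem with short paths.

To prove Theorem~\ref{thm:main} we first ignore the degrees, and look for a form of connectivity that is strong enough to survive random sampling. For this we use the notion of spread introduced by Talagrand~\cite{Tal}.

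\begin{defn}\label{def:spread}
A random sequence $(Y_1,\dots,Y_m)$ of vertices is \emph{$\kappa$-spread} if for every set of indices $I$ and all vertices $(y_i)_{i\in I}$, we have
\[\Pr[Y_i=y_i\text{ for all }i\in I]\le\kappa^{-|I|}.\]
A graph with at least two vertices is \emph{$(\kappa,\ell)$-spread-connected} if any two distinct vertices are joined by a random walk, of some fixed length between $2$ and $\ell$, whose sequence of interior vertices is $\kappa$-spread.
\end{defn}

\begin{thm}\label{thm:spread}
Let $T=\lceil\log n/\log\lam\rceil$, and suppose that $\lam\ge\max\{400,2T^2\}$ and $D\ge\lam^{11}$. Then every $D$-regular graph on at most $n$ vertices has a $(D/\lam^{11},8T)$-spread-connected subgraph.
\end{thm}

The proof of Theorem~\ref{thm:spread} uses no expansion. It starts from the division of walks into light and heavy ones that was developed for Tur\'an numbers of subdivisions by Conlon, Janzer, and Lee~\cite{CJL} and by Jiang and Qiu~\cite{JQ}. We use thresholds which grow almost as fast as the total number of walks. The shortest heavy walks from a vertex $x$ then define a dense weighted graph between the neighbors of $x$ and the far ends of these walks, and it is to this graph that we apply dependent random choice~\cite{FS11}.

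\section{Proof of Theorem~\ref{thm:spread}}

Throughout this section, $G$ is a $D$-regular graph on $N\le n$ vertices, and
\[\Lam=D/\lam,\qquad \kappa=D/\lam^{11}.\]
A walk of length $j\ge1$ from $a$ to $b$ is \emph{light} if $G$ has at most $\Lam^{j-1}$ walks of length $j$ from $a$ to $b$, and is \emph{heavy} otherwise. In particular, every walk of length $1$ is light. A walk is \emph{critical} if it is heavy and all of its shorter subwalks of positive length are light.

\begin{lem}\label{lem:critical}
There exist $2\le t\le T$ and a vertex $x$ such that at least $D^t/T^2$ critical walks of length $t$ start at $x$.
\end{lem}
\begin{proof}
Of the $ND^T$ walks of length $T$, at most $N^2\Lam^{T-1}$ are light. Since $\lam^T\ge N$, a uniformly random walk of length $T$ is light with probability at most $N/(\Lam\lam^T)\le1/2$.

A shortest heavy subwalk of a heavy walk is critical, and there are at most $T^2/2$ choices for the position and length of a subwalk of length at least $2$. Hence for one such choice, say of length $t$, the subwalk is critical with probability at least $1/T^2$. Because $G$ is regular, this subwalk is a uniformly random walk of length $t$. Averaging over its first vertex gives the result.
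\end{proof}

Fix such $t$ and $x$. Let $\cW$ be the set of critical walks $(v_0,v_1,\dots,v_t)$ with $v_0=x$, and let $Z$ be the set of their last vertices. Each vertex of $Z$ is the end of more than $\Lam^{t-1}$ of the $D^t$ walks of length $t$ from $x$. Thus for $M:=D^t/\Lam^{t-1}$ we have
\begin{equation}\label{eq:M}
|Z|\le M\qquad\text{and}\qquad D^{t-1}=M\Lam^{t-2}/\lam.
\end{equation}
Beyond this, we use criticality only through the following bound.

\begin{lem}\label{lem:count}
Let $z\in Z$, let $I\subseteq\{1,\dots,t-1\}$ be non-empty, and fix vertices $(y_i)_{i\in I}$. At most $\Lam^{t-1-|I|}$ walks in $\cW$ satisfy $v_t=z$ and $v_i=y_i$ for all $i\in I$.
\end{lem}
\begin{proof}
We may assume that some such walk exists. The positions in $I$ cut it into $|I|+1$ shorter subwalks, all of which are light. The ends of each subwalk are prescribed, so a subwalk of length $j$ can be chosen in at most $\Lam^{j-1}$ ways. Since the lengths sum to $t$, the product of these bounds is $\Lam^{t-1-|I|}$.
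\end{proof}

For $\cP\subseteq\cW$, vertices $b,b'\in N(x)$, and $z\in Z$, we define
\[g_\cP(b,z)=\frac{|\{(v_0,\dots,v_t)\in\cP:v_1=b,\ v_t=z\}|}{\Lam^{t-2}},\qquad
c_\cP(b,b')=\sum_{z\in Z}g_\cP(b,z)g_\cP(b',z).\]
By Lemma~\ref{lem:count} with $I=\{1\}$, we have $0\le g_\cP\le1$. Call an ordered pair $(b,b')$ \emph{weak} if $c_\cW(b,b')<2M/\lam^5$.

\begin{lem}\label{lem:DRC}
There is a set $B\subseteq N(x)$ with $|B|\ge D/\lam^5$ such that $B\times B$ contains at most $|B|^2/100$ weak pairs.
\end{lem}
\begin{proof}
Write $g=g_\cW$. By Lemma~\ref{lem:critical} and the assumption $\lam\ge2T^2$,
\[\sum_{b,z}g(b,z)\ge\frac{D^t}{T^2\Lam^{t-2}}=\frac{MD}{\lam T^2}\ge\frac{2MD}{\lam^2}.\]
Let $A$ be the set of $b\in N(x)$ with $\sum_zg(b,z)\ge M/\lam^2$. The vertices outside $A$ contribute at most $MD/\lam^2$ to the sum above, and each vertex of $A$ contributes at most $M$. Hence $|A|\ge D/\lam^2$. For $b\in A$, the Cauchy--Schwarz inequality gives $c_\cW(b,b)\ge M/\lam^4$, so $(b,b)$ is not weak.

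We now define a random set $B\subseteq A$. Choose $z$ so that each element of $Z$ has probability $1/M$, and then put each $b\in A$ into $B$ independently with probability $g(b,z)$. With the remaining probability $1-|Z|/M$, set $B=\emptyset$. Each $b\in A$ lies in $B$ with probability at least $\lam^{-2}$, and two distinct vertices $b,b'\in A$ both lie in $B$ with probability $c_\cW(b,b')/M$. If $Y$ is the number of weak pairs in $B\times B$, it follows that
\[\E\big[|B|^2-100Y\big]\ge\frac{|A|^2}{\lam^4}-\frac{200|A|^2}{\lam^5}\ge\frac{|A|^2}{2\lam^4}\ge\frac{D^2}{\lam^{10}}.\]
Any outcome for which $|B|^2-100Y$ is at least its expectation has the desired properties.
\end{proof}

Fix such a set $B$. We say that $b,b'\in B$ are \emph{linked in $\cP$} if $c_\cP(b,b')\ge M/\lam^5$. Since every vertex of our subgraph has to be well connected, we next discard all exceptional walks.

\begin{lem}\label{lem:clean}
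There is a non-empty family $\cP\subseteq\cW$ such that every $(v_0,\dots,v_t)\in\cP$ has $v_1\in B$ and satisfies the following.
\begin{itemize}
\item[(i)] For $1\le i\le t-1$, at least $D^{t-i}/\lam^6$ walks of $\cP$ begin with $(v_0,\dots,v_i)$.
\item[(ii)] At least $|B|\Lam^{t-2}/\lam^6$ walks of $\cP$ end at $v_t$.
\item[(iii)] The vertex $v_1$ is linked in $\cP$ to at least $2|B|/3$ vertices of $B$.
\end{itemize}
\end{lem}
\begin{proof}
Start with the family $\cP$ of all walks in $\cW$ with $v_1\in B$. While some walk of $\cP$ violates one of the conditions, we do the following. If it violates (i) for some $i$, delete all walks beginning with $(v_0,\dots,v_i)$. If it violates (ii), delete all walks ending at $v_t$. If it violates (iii), delete all walks beginning with $(v_0,v_1)$, and say that $v_1$ is \emph{discarded}. It suffices to show that $\cP$ is non-empty when this process ends.

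There are at most $|B|D^{i-1}$ initial segments of length $i$, and each is deleted at most once. By \eqref{eq:M} and $t\le\lam$, the steps of types (i) and (ii) together remove at most
\[\frac{t|B|D^{t-1}}{\lam^6}+\frac{M|B|\Lam^{t-2}}{\lam^6}\le\frac{2M|B|\Lam^{t-2}}{\lam^6}\]
walks. No value $c_\cP(b,b')$ ever increases, and removing one walk decreases
\[\sum_{b,b'\in B}c_\cP(b,b')=\sum_{z\in Z}\Big(\sum_{b\in B}g_\cP(b,z)\Big)^2\]
by at most $2|B|/\Lam^{t-2}$. Thus the steps of types (i) and (ii) decrease this sum by at most $4M|B|^2/\lam^6$ in total. It follows that they decrease $c_\cP(b,b')$ by more than $M/\lam^5$ for at most $4|B|^2/\lam\le|B|^2/100$ pairs.

Call a pair in $B\times B$ \emph{bad} if it is one of these or if it is weak, so that there are at most $|B|^2/50$ bad pairs. Discarding a vertex only affects the pairs which contain it. Hence throughout the process, any pair that is not bad stays linked until one of its vertices is discarded.

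Suppose $b$ is discarded at a time when fewer than $|B|/6$ vertices have been discarded before it. At this time more than $|B|/3$ vertices $b'$ are not linked to $b$, and so more than $|B|/6$ of the pairs $(b,b')$ are bad. If at least $|B|/6$ vertices were discarded, then the first $\lceil|B|/6\rceil$ of them would give more than $|B|^2/36$ bad pairs, which is impossible.

Therefore more than $5|B|/6$ vertices are never discarded. Some pair of these vertices is not bad, and this pair is linked at the end of the process. In particular, $\cP\ne\emptyset$.
\end{proof}

With these lemmas in hand we can build the random walks.

\begin{proof}[Proof of Theorem~\ref{thm:spread}]
Let $\cP$ be as in Lemma~\ref{lem:clean}, and let $G_0$ be the union of the walks $(v_1,\dots,v_t)$ over all $(v_0,\dots,v_t)\in\cP$. Since $t\ge2$, this graph has at least two vertices. Let $B'\subseteq B$ be the set of vertices which occur as $v_1$ in some walk of $\cP$.

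We will repeatedly use the following immediate consequence of Definition~\ref{def:spread}: if $Y$ is $\kappa$-spread, and $Y'$ is $\kappa$-spread conditional on each outcome of $Y$, then $(Y,Y')$ is $\kappa$-spread.

\begin{claim}\label{cl:toB}
From every $u\in V(G_0)$ there is a random walk in $G_0$, of fixed length between $1$ and $2(t-1)$, which ends in $B'$ and whose sequence of vertices after the first is $\kappa$-spread.
\end{claim}
\begin{proof}
Fix a walk of $\cP$ and an index $i\ge1$ with $v_i=u$. Choose a uniformly random walk of $\cP$ beginning with $(v_0,\dots,v_i)$, and follow it from position $i$ to its end $z$. If $i=t$, this part has length $0$. Otherwise, at most $D^{t-i-j}$ continuations take prescribed values in $j\ge1$ given positions. By Lemma~\ref{lem:clean}(i), such an event has probability at most $\lam^6D^{-j}\le\kappa^{-j}$.

Next choose a uniformly random walk of $\cP$ ending at $z$, and follow it backwards to position $1$. By Lemmas~\ref{lem:count} and~\ref{lem:clean}(ii), the conditional probability that it takes prescribed values in $j\ge1$ of the positions $1,\dots,t-1$ is at most
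\[\frac{\lam^6\Lam^{t-1-j}}{|B|\Lam^{t-2}}=\frac{\lam^6}{|B|}\cdot\Lam^{1-j}\le\kappa^{-j},\]
where we used $|B|\ge D/\lam^5$ and $\Lam\ge\kappa$. The two parts together give the desired walk.
\end{proof}

\begin{claim}\label{cl:link}
If $b,b'\in B$ are linked in $\cP$, then they are joined by a random walk in $G_0$ of length $2(t-1)$ whose sequence of interior vertices is $\kappa$-spread.
\end{claim}
\begin{proof}
Choose a uniformly random pair of walks $(v_0,\dots,v_t),(v'_0,\dots,v'_t)\in\cP$ subject to $v_1=b$, $v_1'=b'$, and $v_t=v'_t$, and consider the walk $(v_1,\dots,v_t,v'_{t-1},\dots,v'_1)$. The number of such pairs is
\[\Lam^{2t-4}c_\cP(b,b')\ge M\Lam^{2t-4}/\lam^5.\]
Suppose we prescribe $j$ of the vertices $v_2,\dots,v_t$ and $j'$ of the vertices $v'_2,\dots,v'_{t-1}$, with $j+j'\ge1$. There are at most $D^{t-1-j}$ choices for the first walk. This determines the end of the second walk, for which Lemma~\ref{lem:count} then leaves at most $\Lam^{t-2-j'}$ choices. By \eqref{eq:M}, the prescribed values occur with probability at most
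\[\frac{\lam^5D^{t-1-j}\Lam^{t-2-j'}}{M\Lam^{2t-4}}=\lam^4D^{-j}\Lam^{-j'}\le\kappa^{-j-j'}.\qedhere\]
\end{proof}

Now let $u,v$ be distinct vertices of $G_0$. Apply Claim~\ref{cl:toB} independently to $u$ and $v$, and let $b_u,b_v\in B'$ be the ends of the resulting walks. By Lemma~\ref{lem:clean}(iii), at least $|B|/3\ge\kappa$ vertices are linked to both $b_u$ and $b_v$. Choose one such vertex $b$ uniformly at random, and apply Claim~\ref{cl:link} independently to $(b_u,b)$ and $(b,b_v)$.

These four walks form a walk from $u$ to $v$ whose length is fixed and lies between $2$ and $8(t-1)\le 8T$. Its interior vertices were chosen in stages, each of which is $\kappa$-spread conditional on the earlier ones. Hence the interior is $\kappa$-spread, and $G_0$ is $(\kappa,8T)$-spread-connected.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} and its Corollaries}

We will make the graph from Theorem~\ref{thm:spread} nearly regular by sampling its vertices and edges with suitable probabilities. To show that short paths survive, we use a weighted form of Janson's inequality, much as Alweiss, Lovett, Wu, and Zhang~\cite{ALWZ} did for spread set systems.

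\begin{lem}\label{lem:Janson}
Let $R$ be a random subset of a finite set $\Omega$ which contains each $\omega$ independently with probability $p_\omega>0$, and write $p(S)=\prod_{\omega\in S}p_\omega$. Let $\nu$ be a probability distribution on the non-empty subsets of $\Omega$, and let
\[\Delta=\sum_{S\cap S'\ne\emptyset}\frac{\nu(S)\nu(S')}{p(S\cap S')}.\]
Then the probability that $R$ contains no set in the support of $\nu$ is at most $e^{-1/\Delta}$.
\end{lem}
\begin{proof}
For non-empty sets $S_1,\dots,S_m$, not necessarily distinct, Janson's inequality~\cite{Janson} states that $R$ contains none of them with probability at most $\exp(-\mu^2/\bar\Delta)$. Here $\mu=\sum_ip(S_i)$, and $\bar\Delta$ is the sum of $p(S_i\cup S_j)$ over all ordered pairs $(i,j)$ with $S_i\cap S_j\neq\emptyset$, including those with $i=j$.

Apply this with each $S$ listed $\lfloor K\nu(S)/p(S)\rfloor$ times. As $K\to\infty$ we have $\mu/K\to1$ and $\bar\Delta/K^2\to\Delta$, which gives the bound.
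\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We are given an $n$-vertex graph $G$ of average degree $d\ge\lam^{100}$, where $\lam\ge(\log n)^2$. Let $T=\lceil\log n/\log\lam\rceil$, so that $\ell=8T$. Since $T=o(\log n)$, for large $n$ we have
\[\lam\ge\max\{400,\ 2T^2,\ 2\ell,\ 4\log n\}.\]
Let $D=\lfloor d/\lam\rfloor$, and note that $D\ge d/\lam^2\ge\lam^{98}$. By Theorem~\ref{thm:CJMM}, $G$ has a $D$-regular subgraph when $n$ is large. By Theorem~\ref{thm:spread}, this in turn has a $(\kappa,\ell)$-spread-connected subgraph $G_0$, where $\kappa=D/\lam^{11}$.

We write $\deg$ for degrees in $G_0$. The first interior vertex of a walk from $v$ is a neighbor of $v$, so spread-connectivity implies that $\kappa\le\deg(v)\le D$ for all $v\in V(G_0)$.

Let $R$ be the random subset of $V(G_0)\cup E(G_0)$ which contains each vertex $v$ and each edge $uv$ independently with probabilities
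\[p_v=\frac{\deg(v)}{D},\qquad p_{uv}=\frac{\kappa^2}{\deg(u)\deg(v)}.\]
All of these probabilities lie in $[\lam^{-22},1]$. Let $H$ consist of the vertices in $R$ together with those edges in $R$ which have both ends in $R$, and set
\[r=\kappa^2/D=D/\lam^{22}\ge d/\lam^{24}.\]

We first verify (a). For $v\in V(G_0)$, let $Y_v$ be the number of neighbors $u$ of $v$ such that both $u$ and $uv$ lie in $R$. Since $p_up_{uv}=r/\deg(v)$, the variable $Y_v$ is binomial with mean $r$. By the Chernoff bound,
\[\Pr[|Y_v-r|>r/\lam]\le2e^{-r/(3\lam^2)}\le n^{-2}.\]
Thus with probability $1-o(1)$ we have $|Y_v-r|\le r/\lam$ for all $v\in V(G_0)$. In this case $H$ is non-empty, and (a) holds because each $v\in V(H)$ has degree $Y_v$ in $H$.

For (b), let $s=d/\lam^{100}$, so that $1\le s\le D/\lam^{98}$.

\begin{claim}\label{cl:survive}
Let $u,v\in V(G_0)$ be distinct, and let $X\subseteq V(G_0)\setminus\{u,v\}$ satisfy $|X|\le s$. With probability at least $1-\exp(-D/\lam^{79})$, there is a $u$--$v$ path in $G_0-X$ of length between $2$ and $\ell$ whose edges and interior vertices all lie in $R$.
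\end{claim}
\begin{proof}
Take the random $u$--$v$ walk from Definition~\ref{def:spread}. Its interior meets $X\cup\{u,v\}$ with probability at most $\ell(s+2)/\kappa\le1/2$. Condition on this not happening, and let $P$ be a $u$--$v$ path contained in the walk. The walk does not use the edge $uv$, so $P$ has length between $2$ and $\ell$. For every non-empty set $U$ of vertices, a union bound over their positions in the walk gives
\begin{equation}\label{eq:pathspread}
\Pr[U\text{ lies in the interior of }P]\le2(\ell/\kappa)^{|U|}\le(\lam^{12}/D)^{|U|}.
\end{equation}

Let $S(P)$ be the set of edges and interior vertices of $P$, and let $\nu$ be the distribution of $S(P)$. Suppose two outcomes $P,P'$ have exactly $j$ interior vertices in common. Every common edge contains one of these vertices, so $|S(P)\cap S(P')|\le3j$. In particular, the intersection is empty if $j=0$, and in general $p(S(P)\cap S(P'))\ge\lam^{-66j}$.

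Fixing $P$ and summing \eqref{eq:pathspread} over the possible sets of common interior vertices, we find that the quantity $\Delta$ of Lemma~\ref{lem:Janson} satisfies
\[\Delta\le\sum_{j\ge1}\binom{\ell}{j}\left(\frac{\lam^{78}}{D}\right)^j\le\frac{2\ell\lam^{78}}{D}\le\frac{\lam^{79}}{D}.\]
The claim now follows from Lemma~\ref{lem:Janson}.
\end{proof}

There are at most $n^2(n+1)^s\le n^{4s}\le\exp(D/\lam^{97})$ choices for $(u,v,X)$. Hence with probability $1-o(1)$, the conclusion of Claim~\ref{cl:survive} holds for all of them. If $u,v\in V(H)$, then the path given by the claim lies in $H-X$, which is (b). Both properties therefore hold for some outcome of $R$.
\end{proof}

It remains to derive the two corollaries.

\begin{proof}[Proof of Corollary~\ref{cor:poly}]
Apply Theorem~\ref{thm:main} with $\lam=d^{\ep/100}$, which is at least $(\log n)^2$ for large $n$. Then $r\ge d/\lam^{100}=d^{1-\ep}$ and
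\[\ell\le8\left\lceil\frac{100}{\ep\al}\right\rceil\le\frac{808}{\ep\al}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:link}]
We choose the paths in order. For the $i$th path, let $X$ consist of the interiors of the previous paths together with all of the given vertices other than $u_i$ and $v_i$. Then $|X|\le k(\ell-1)+2k\le d/\lam^{100}$, so Theorem~\ref{thm:main}(b) provides a suitable path in $H-X$.
\end{proof}

\section{Concluding Remarks}

We close with three directions in which our results fall short of what one might hope for.

\textbf{The Loss in the Degree.} The paths in Corollary~\ref{cor:poly} become longer as $\ep\to0$. We do not know whether this is necessary.

\begin{quest}
Is there an absolute constant $C$ such that every $n$-vertex graph of average degree $d\ge n^\al$ has a subgraph of minimum degree $d^{1-o(1)}$ whose diameter is at most $C/\al$ after any $d^{1-o(1)}$ vertices are deleted?
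\end{quest}

\textbf{Exact Regularity.} In view of Theorem~\ref{thm:CJMM}, it is natural to ask for all degrees to be equal. Our sampling leaves small errors in the degrees, and we do not see how to correct them without some expansion.

\begin{quest}
Does every large graph with $n^{1+\al}$ edges have a regular subgraph of degree $n^{\Omega(\al)}$ and diameter $O(1/\al)$?
\end{quest}

\textbf{Tight Cycles.} Conlon conjectured that the $r$-uniform tight cycle of length $rk$ has Tur\'an number $O(n^{r-1+c/k})$ for some $c=c(r)$. Fang~\cite{Fang} proved this with $c\log k$ in place of $c$, and the extra factor comes from the weakening expansion described in the introduction. Our method does not settle this conjecture. Claims~\ref{cl:toB} and~\ref{cl:link} both traverse walks backwards, and reversing a tight walk also reverses the order of the vertices in its ends. An analog of Theorem~\ref{thm:spread} for tight walks thus seems to need a new idea.

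\end{document}
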